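\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}

\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cF{{\mathcal F}}
\newcommand\CCC{{\mathbb C}}
\newcommand\res{\mathord{\upharpoonright}}
\newcommand\iv{^{-1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newenvironment{proof}{\textbf{Proof.}}{\hfill$\square$\medskip}
\newenvironment{proofof}[1]{\medskip\textbf{Proof of #1.}}{\hfill$\square$\medskip}

\begin{document}

\title{Ordered Spaces, Cantor Sets,\\ and Function Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kunen proved that, for compact subsets of a product of three linearly
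ordered spaces, the \emph{Complex Stone-Weierstrass Property} is
equivalent to the absence of Cantor subsets. We give a short proof, which
builds a Cantor set directly from a proper function algebra. It works for
any finite or countable number of factors, and also for every compact space
admitting a map with scattered fibers into a metric space.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Throughout, spaces are Hausdorff and maps between spaces are continuous.
A \emph{Cantor subset} is a subspace homeomorphic to $2^\omega$, and a
\emph{LOTS} is a linearly ordered set with its order topology. We write
$C(X)$ for $C(X,\CCC)$. For a bounded function $h$ on $X$ and
$S\subseteq X$, let $\|h\|_S=\sup_{x\in S}|h(x)|$, with
$\|h\|_\emptyset=0$ and $\|h\|=\|h\|_X$. The characteristic function of
$S$ is $\chi_S$.

\begin{definition}
A \emph{function algebra} on a compact space $X$ is a point-separating
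subalgebra of $C(X)$ containing $1$; it need not be closed. The space $X$
has the \emph{Complex Stone-Weierstrass Property (CSWP)} iff all function
algebras on $X$ are dense in $C(X)$.
\end{definition}

Finite spaces have the CSWP, by interpolation. The first general results
are due to Rudin \cite{RUD1,RUD2}:

\begin{theorem}
\label{thm-rudin}
\textup{(1)} No compact space with a Cantor subset has the CSWP.
\textup{(2)} All compact scattered spaces have the CSWP.
\end{theorem}

Cantor subsets are not the only obstruction, since $\beta\mathbb N$ fails
the CSWP by Hoffman and Singer \cite{HS}. They are the only obstruction for
a compact LOTS (Kunen \cite{KU}), and for the product of a compact LOTS
with a compact scattered space (Hart and Kunen \cite{HK}). The main theorem
of Kunen \cite{KU3} says the same for compact subspaces of a product of
three LOTSes; the case of four is left open there. In Section
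\ref{sec-cswp} we shall prove:

\begin{theorem}
\label{thm-lots}
Let $X$ be a compact subspace of $\prod_{i<\kappa}L_i$, where
$\kappa\le\omega$ and each $L_i$ is a LOTS. Then $X$ has the CSWP iff $X$
has no Cantor subset.
\end{theorem}

The second theorem of \cite{KU3}, on the double arrow space, needed a
separate argument there. It is now a special case:

\begin{corollary}
\label{cor-power}
A finite product of compact LOTSes without Cantor subsets has the CSWP.
This applies in particular to the finite powers of the double arrow space.
\end{corollary}

The orders serve only to supply a map with small fibers into a metric
space, so the proof also gives:

\begin{theorem}
\label{thm-fibers}
Let $\pi:X\to Y$, with $X$ compact and $Y$ metric. Assume that every fiber
$\pi\iv\{y\}$ is totally disconnected and has the CSWP; for example, the
fibers could be scattered. Then $X$ has the CSWP iff $X$ has no Cantor
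subset.
\end{theorem}

The proof in \cite{KU3}, which is the only earlier one that we know,
grades spaces by their degree of dissipation, using the theory of tight
maps from \cite{KU2}. It then matches this degree against a partition
property called bigness, by combinatorial arguments which differ from one
degree to the next. We use none of these notions. Starting from a closed
algebra without non-trivial idempotents, we single out certain closed sets,
called \emph{thick}. Section \ref{sec-thick} shows that each thick set
contains two disjoint thick sets which are, in a suitable sense, much
smaller. Iterating this yields the Cantor set.

Sections \ref{sec-lots} and \ref{sec-tools} contain standard material.
Two devices in Section \ref{sec-thick} come from earlier work on the CSWP.
Runge's Theorem is used to produce idempotents in \cite{RUD1,HS,KU}, and
the \v Silov boundary and high powers of a function are used to localize in
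\cite{HK,KU3}. A third device, the truncated binomial series in Lemma
\ref{lemma-series}, is the one by which Sherstov \cite{SH} approximates a
product of signs.

\section{Ordered Spaces}
\label{sec-lots}

We need one fact about LOTSes. It is a form of the folklore result that
measures on compact LOTSes have separable supports, and it plays the same
role as that result does in \cite{KU,HK,KU3}.

\begin{lemma}
\label{lemma-lots}
Let $L$ be a compact LOTS with a Borel probability measure $\nu$ which is
positive on all non-empty open sets. Then there is a finite-to-one map from
$L$ into $[0,1]^\omega$.
\end{lemma}
\begin{proof}
Let $m(t)=\nu\{x:x\le t\}$, and let $Q$ consist of the points
$\inf\{t:m(t)\ge r\}$ for rational $r\in(0,1)$. If the interval $(a,b)$ of
$L$ is non-empty, then $m(a)<m(b)$, so $Q$ meets $[a,b]$. For each pair
$q<q'$ in $Q$, use Urysohn's Lemma to choose a map $L\to[0,1]$ which is $0$
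for $t\le q$ and $1$ for $t\ge q'$. These countably many maps define a map
into $[0,1]^\omega$. If $x_1<\dots<x_6$, then $Q$ meets both $[x_1,x_3]$
and $[x_4,x_6]$, so $x_1$ and $x_6$ have different images. Hence each fiber
has at most five points.
\end{proof}

\section{The CSWP: Standard Tools}
\label{sec-tools}

We use the following forms of two classical theorems; see
\cite[Chapter 13]{RUD3} and \cite[Chapter I]{GAM}.

\begin{theorem}[Runge]
\label{thm-runge}
If $D_0,D_1\subseteq\CCC$ are disjoint closed discs and $\varepsilon>0$,
then some polynomial $P$ satisfies $|P|\le\varepsilon$ on $D_0$ and
$|P-1|\le\varepsilon$ on $D_1$.
\end{theorem}

\begin{theorem}[\v Silov]
\label{thm-silov}
Let $\cB$ be a function algebra on a non-empty compact $F$. Then there is a
$p\in F$ such that for each open $V\ni p$, some $g\in\cB$ satisfies
$\|g\|_{F\setminus V}<\|g\|_F$.
\end{theorem}

Any point of the \v Silov boundary is such a $p$. Next, call an idempotent
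$\chi_H\in C(X)$ \emph{trivial} iff $H$ is $\emptyset$ or $X$. The extreme
point argument of de Branges \cite{BRA} gives the following reduction, as
observed in \cite{HK}.

\begin{lemma}
\label{lemma-reduce}
Let $\cB$ be a function algebra on $X$ which is not dense in $C(X)$. Then
there is a regular Borel probability measure on $X$ whose support $X'$ has
at least two points, such that the closure of $\cB\res X'$ in $C(X')$ has
only trivial idempotents.
\end{lemma}
\begin{proof}
The regular complex measures annihilating $\cB$ form a non-zero weak$^*$
closed space. By the Krein-Milman Theorem, its unit ball has an extreme
point $\mu$, and $\|\mu\|=1$. Let $X'$ be the support of $|\mu|$. This is
not a singleton, since $\int 1\,d\mu=0$. Suppose that $\chi_H$ is a
non-trivial idempotent in the closure of $\cB\res X'$. Then $\chi_H\mu$ and
$(1-\chi_H)\mu$ annihilate $\cB$, are non-zero and mutually singular, and
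have norms adding up to $1$. So $\mu$ is not extreme, a contradiction.
\end{proof}

\section{Thick Sets}
\label{sec-thick}

\emph{In this section, $X$ is a compact space with at least two points, and
$\cA$ is a closed function algebra on $X$ with only trivial idempotents.}

For a bounded function $h:X\to\CCC$, continuous or not, let
$\delta(h)=\inf\{\|h-a\|:a\in\cA\}$. Then $\delta$ is a seminorm which
vanishes exactly on $\cA$, and
\[
\delta(h)\le\|h\|,\qquad \delta(ah)\le\|a\|\,\delta(h)\quad(a\in\cA).
\]

\begin{definition}
\label{def-thick}
A \emph{witness} for a closed $E\subseteq X$ is a $\psi\in\cA$ such that:
\begin{enumerate}
\item $\|\psi\|_E>1$, and $\psi$ has a zero somewhere in $X$.
\item For each open $W\supseteq E$, there is a set $C$ with
$E\subseteq C\subseteq W$ and $\sup_{k\ge0}\delta(\psi^k\chi_C)<\infty$.
\end{enumerate}
$E$ is \emph{thick} iff it has a witness. Let
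$\Top_E(\psi)=\{x\in E:|\psi(x)|=\|\psi\|_E\}$. A point $p\in E$ is a
\emph{summit} of $E$ iff each open $V\ni p$ contains $\Top_E(\psi)$ for
some witness $\psi$.
\end{definition}

So the functions $\psi^k\chi_C$ grow exponentially while staying within a
bounded distance of $\cA$. Thick sets are non-empty. $X$ itself is thick:
take $C=X$ and any $\psi\in\cA$ which assumes the values $0$ and $2$.

If $g\in\cA$ and $\|g\|\le1$, then
$\delta((g\psi^n)^k\chi_C)\le\delta(\psi^{nk}\chi_C)$. Hence:

\begin{lemma}
\label{lemma-modify}
Let $\psi$ be a witness for $E$, and let $g\in\cA$ with $\|g\|\le1$. If
$g(q)\ne0$ and $|\psi(q)|>1$ for some $q\in E$, then $g\psi^n$ is a witness
for $E$ for all large $n$.
\end{lemma}

The assumption on idempotents is used only in the next lemma.

\begin{lemma}
\label{lemma-values}
If $\psi$ is a witness for $E$, then $\psi(E)$ contains at least two
numbers of modulus greater than $1$.
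\end{lemma}
\begin{proof}
Suppose that $\lambda$ is the only one. Choose disjoint closed discs $D_0$
and $D_1$, centered at $0$ and $\lambda$, where $D_0$ has radius $\rho>1$.
Their interiors cover $\psi(E)$, so there are $C\supseteq E$ and
$B<\infty$ with $\psi(C)\subseteq D_0\cup D_1$ and
$\delta(\psi^k\chi_C)\le B$ for all $k$. Let $H=C\cap\psi\iv(D_1)$.

Given $\varepsilon>0$, take $P(z)=\sum_kc_kz^k$ as in Theorem
\ref{thm-runge}. Cauchy's estimates on $D_0$ give
$|c_k|\le\varepsilon\rho^{-k}$, so
\[
\delta(\chi_H)\ \le\ \|\chi_H-P(\psi)\chi_C\|
+\sum_k|c_k|\,\delta(\psi^k\chi_C)
\ \le\ \varepsilon+\varepsilon B\sum_{k\ge0}\rho^{-k}.
\]
Letting $\varepsilon\to0$, we get $\chi_H\in\cA$. But $H$ is non-empty and
omits the zeros of $\psi$, so this idempotent is non-trivial.
\end{proof}

\begin{lemma}
\label{lemma-summits}
Every thick set $E$ has at least two summits.
\end{lemma}
\begin{proof}
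We first show that for each witness $\psi$, the set $F=\Top_E(\psi)$
contains a summit. Let $t=\|\psi\|_E$, and obtain $p\in F$ by applying
Theorem \ref{thm-silov} to $\cA\res F$. Given an open $V\ni p$, choose
$g\in\cA$ with $\|g\|_{F\setminus V}<\|g\|_F=:c$, scaled so that
$\|g\|\le1$. The compact set $K=\{x\in E\setminus V:|g(x)|\ge c\}$ misses
$F$, so $\|\psi\|_K<t$. Thus, for large $n$, we have $|g\psi^n|<ct^n$ on
$K$. The same inequality holds on the rest of $E\setminus V$, where
$|g|<c$. Since $\|g\psi^n\|_F=ct^n$, it follows that
$\Top_E(g\psi^n)\subseteq V$. By Lemma \ref{lemma-modify}, $g\psi^n$ is a
witness for large $n$. So $p$ is a summit.

Now fix a witness $\psi$ and a summit $p$, and let
$g=(\psi-\psi(p))/(2\|\psi\|)$. By Lemmas \ref{lemma-values} and
\ref{lemma-modify}, some $g\psi^n$ is a witness. It vanishes at $p$, so
$\Top_E(g\psi^n)$ contains a summit other than $p$.
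\end{proof}

We next shrink a thick set so that it cannot be split by the following
functions.

\begin{definition}
For closed $U\subseteq X$ and $M\ge1$, let
\[
\cF(U,M)=\{f\in\cA:\|1-f^2\|_U\le1/3\ \ \&\ \ \|1-f^2\|\le M\}.
\]
\end{definition}

If $f\in\cF(U,M)$, then $-f\in\cF(U,M)$, and $\re f$ has no zeros in $U$.
In the next lemma, the implied constants may depend on $f_1,\dots,f_m$.
What matters is that the rates $2M$ and $1/2$ do not.

\begin{lemma}
\label{lemma-series}
Let $f_1,\dots,f_m\in\cF(U,M)$, and let $D$ be the closed set
$\{x\in U:\re f_i(x)>0\text{ for all }i\}$. Then there are $a_k\in\cA$ with
\[
\|a_k\|=O((2M)^k)\qquad\text{and}\qquad\|\chi_D-a_k\|_U=O(2^{-k}).
\]
\end{lemma}
\begin{proof}
Using the principal square root, expand about $z=0$:
\[
G(z,x)\ =\ \prod_{i=1}^m\frac12
\left(1+\frac{f_i(x)}{\sqrt{1-z\,(1-f_i(x)^2)}}\right)
\ =\ \sum_{j\ge0}b_j(x)z^j.
\]
By the binomial series, each $b_j$ is a polynomial in $f_1,\dots,f_m$, so
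$b_j\in\cA$. We have $|z(1-f_i(x)^2)|\le2/3$ when $x\in X$ and
$|z|\le1/(2M)$, and also when $x\in U$ and $|z|\le2$. In both ranges, $G$
is therefore holomorphic in $z$ and uniformly bounded. Cauchy's estimates
give $\|b_j\|=O((2M)^j)$ and $\|b_j\|_U=O(2^{-j})$. For $x\in U$, the
quotient $f_i(x)/\sqrt{f_i(x)^2}$ is the sign of $\re f_i(x)$, so
$G(1,x)=\chi_D(x)$. Let $a_k=\sum_{j\le k}b_j$.
\end{proof}

\begin{lemma}
\label{lemma-shrink}
Let $E$ be thick, let $U\subseteq X$ be a closed neighborhood of a summit
of $E$, and let $M\ge1$. Then there is a thick $E'\subseteq E\cap U$ such
that for each $f\in\cF(U,M)$, the sign of $\re f$ is constant on $E'$.
\end{lemma}
\begin{proof}
Let $V$ be the interior of $U$. Fix a witness $\psi$ for $E$ with
$\Top_E(\psi)\subseteq V$, and fix $q\in\Top_E(\psi)$. Let
$\cF^+=\{f\in\cF(U,M):\re f(q)>0\}$, and let
\[
E'=\{x\in E\cap U:\re f(x)>0\text{ for all }f\in\cF^+\}.
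\]
Then $E'$ is closed, contains $q$, and satisfies the requirement on signs.
It remains to find a witness for $E'$.

Let $t=\|\psi\|_E$. Since $t>1$ and $t>\|\psi\|_{E\setminus V}$, we may
fix $n\ge1$ so large that $\gamma=\frac32t^{-n}$ and $\varphi=\gamma\psi^n$
satisfy
\[
\gamma<\frac1{2M},\qquad \|\varphi\|_{E\setminus V}<\frac1{2M},\qquad
\|\varphi\|_E=|\varphi(q)|=\frac32.
\]
Condition (1) of Definition \ref{def-thick} holds for $\varphi$ and $E'$.
For (2), fix an open $W\supseteq E'$. By compactness, there are
$f_1,\dots,f_m\in\cF^+$ for which the set $D$ of Lemma \ref{lemma-series}
satisfies $E\cap D\subseteq W$. Take $a_k$ as in that lemma. Each of the
open sets
\[
\{x:|\varphi(x)|<2\},\qquad V\cup\{x:|\varphi(x)|<1/(2M)\},\qquad
W\cup(X\setminus D)
\]
contains $E$. So there is a $C\supseteq E$, contained in all three, with
$\sup_k\delta(\psi^k\chi_C)<\infty$. Then $E'\subseteq C\cap D\subseteq W$,
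and
\[
\delta(\varphi^k\chi_{C\cap D})\ \le\ \|\varphi^k(\chi_D-a_k)\|_C
\ +\ \|a_k\|\,\gamma^k\,\delta(\psi^{nk}\chi_C).
\]
The second term is bounded in $k$, because $\gamma<1/(2M)$. So is the
first. On $C\cap U$, we have $|\varphi^k|\le2^k$ and
$|\chi_D-a_k|=O(2^{-k})$. On $C\setminus U$, we have
$|\varphi^k|\le(2M)^{-k}$ and $|\chi_D-a_k|=O((2M)^k)$. Thus $\varphi$ is a
witness for $E'$.
\end{proof}

\section{The CSWP and Cantor Sets}
\label{sec-cswp}

Both theorems follow from one construction.

\begin{lemma}
\label{lemma-cantor}
Let $X$ and $\cA$ be as in Section \ref{sec-thick}, and let $\pi:X\to Y$,
with $Y$ metric. Assume that each fiber $Z$ of $\pi$ is totally
disconnected, with $\cA\res Z$ dense in $C(Z)$. Then $X$ has a Cantor
subset.
\end{lemma}
\begin{proof}
We choose thick sets $E_s$ for $s\in2^{<\omega}$, starting with
$E_\emptyset=X$. Suppose that we have $E_s$, where $s$ has length $n-1$.
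By Lemma \ref{lemma-summits}, $E_s$ has two summits. Give them disjoint
closed neighborhoods $U_{s0},U_{s1}$ with $\diam\pi(U_{si})\le1/n$. By
Lemma \ref{lemma-shrink}, there are thick sets
$E_{si}\subseteq E_s\cap U_{si}$ such that $\re f$ has constant sign on
$E_{si}$ for each $f\in\cF(U_{si},n)$.

Fix $\sigma\in2^\omega$. The set $\bigcap_nE_{\sigma\res n}$ is non-empty
and lies in a single fiber $Z=\pi\iv\{y\}$. Suppose that it contains two
points $x\ne x'$. Some map $Z\to\{1,-1\}$ sends $x$ to $1$ and $x'$ to
$-1$. Approximating this map, we get an $f\in\cA$ with
\[
\|1-f^2\|_Z<1/3\qquad\text{and}\qquad\re f(x)>0>\re f(x').
\]
The compact set $\pi(\{u\in X:|1-f(u)^2|\ge1/3\})$ omits $y$, while the
sets $\pi(U_{\sigma\res n})$ contain $y$ and have diameters tending to $0$.
Hence $f\in\cF(U_{\sigma\res n},n)$ for large $n$. But then $\re f$ has
constant sign on $E_{\sigma\res n}$, a contradiction.

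So $\bigcap_nE_{\sigma\res n}$ is a singleton, $\{x_\sigma\}$. The points
$x_\sigma$ are distinct, and by compactness each neighborhood of $x_\sigma$
contains some $E_{\sigma\res n}$. Thus $\sigma\mapsto x_\sigma$ embeds
$2^\omega$ into $X$.
\end{proof}

In each of the two theorems, the ``only if'' direction is Theorem
\ref{thm-rudin}(1), so we prove the other one.

\begin{proofof}{Theorem \ref{thm-fibers}}
Suppose that $\cB$ is a function algebra on $X$ which is not dense. Take
$X'$ as in Lemma \ref{lemma-reduce}, and let $\cA$ be the closure of
$\cB\res X'$. For each fiber $Z$, the algebra $\cB\res Z$ is dense in
$C(Z)$, so $\cA\res(Z\cap X')$ is dense in $C(Z\cap X')$ by the Tietze
Extension Theorem. By Lemma \ref{lemma-cantor}, $X'$ has a Cantor subset.
\end{proofof}

\begin{proofof}{Theorem \ref{thm-lots}}
Suppose that $X$ has no Cantor subset but fails the CSWP. Passing to a
subspace by Lemma \ref{lemma-reduce}, we may assume that $X$ is the support
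of a probability measure $\nu$, has at least two points, and carries a
closed function algebra $\cA$ with only trivial idempotents. A compact
subspace of a LOTS is a LOTS, so we may also assume that $X$ projects onto
each $L_i$. The image of $\nu$ on $L_i$ is then positive on non-empty open
sets, so Lemma \ref{lemma-lots} gives a finite-to-one map
$\pi_i:L_i\to[0,1]^\omega$.

Let $\pi(x)=\langle\pi_i(x_i):i<\kappa\rangle$. This maps $X$ into a
metrizable space, and each fiber $Z$ is a closed subset of a product of
$\kappa$ finite sets. If $\kappa$ is finite, then $Z$ is finite. If
$\kappa=\omega$, then $Z$ is totally disconnected and metrizable, and has
the CSWP by Theorem \ref{thm-fibers}, applied to the identity map on $Z$.
In either case, Lemma \ref{lemma-cantor} yields a Cantor subset of $X$, a
contradiction.
\end{proofof}

\begin{proofof}{Corollary \ref{cor-power}}
If the product had a Cantor subset, one of the finitely many projections of
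that subset would be uncountable. Being compact and metrizable, this
projection would itself have a Cantor subset. So the product has none, and
Theorem \ref{thm-lots} applies.

The double arrow space is the lexicographically ordered set
$[0,1]\times\{0,1\}$, with its first and last points removed. For each of
its points $x$, one of the rays $\{t:t\le x\}$ and $\{t:t\ge x\}$ is open.
So, given a base for a subspace, each point of that subspace is the largest
or the smallest element of some member of the base. Second countable
subspaces are therefore countable, and there is no Cantor subset.
\end{proofof}

\section{Remarks and Questions}
\label{sec-rem}

Theorem \ref{thm-lots} does not extend to arbitrary $\kappa$, since
$\beta\mathbb N$ embeds into a power of $[0,1]$.

Kunen \cite{KU3} also raises the problem of whether the CSWP is local.
Theorem \ref{thm-fibers} settles this for totally disconnected spaces:

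\begin{corollary}
Let $X$ be compact and totally disconnected. If each point of $X$ has a
closed neighborhood with the CSWP, then $X$ has the CSWP.
\end{corollary}
\begin{proof}
The CSWP passes to closed subspaces \cite[Lemma 1.3]{KU}, so $X$ can be
partitioned into finitely many clopen sets with the CSWP. By Theorem
\ref{thm-rudin}(1), none of them has a Cantor subset, and hence neither
does $X$. These sets are the fibers of a map onto a finite discrete space,
so Theorem \ref{thm-fibers} applies.
\end{proof}

Our construction separates the points of a fiber by functions which are
close to $\pm1$, so it does not answer:

\begin{question}
Does Theorem \ref{thm-fibers} remain true if the fibers are only assumed to
have the CSWP?
\end{question}

\begin{thebibliography}{99}

\bibitem{BRA} L. de Branges, The Stone-Weierstrass theorem,
\emph{Proc. Amer. Math. Soc.} 10 (1959) 822--824.

\bibitem{GAM} T. W. Gamelin, \emph{Uniform Algebras}, Prentice-Hall, 1969.

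\bibitem{HK} J. E. Hart and K. Kunen, Complex function algebras and
removable spaces, arXiv:math/0311392.

\bibitem{HS} K. Hoffman and I. M. Singer, Maximal algebras of continuous
functions, \emph{Acta Math.} 103 (1960) 217--241.

\bibitem{KU} K. Kunen, The complex Stone-Weierstrass property,
\emph{Fund. Math.} 182 (2004) 151--167; arXiv:math/0305076.

\bibitem{KU2} K. Kunen, Dissipated compacta, arXiv:math/0703429.

\bibitem{KU3} K. Kunen, Ordered spaces, metric preimages, and function
algebras, arXiv:math/0512553.

\bibitem{RUD1} W. Rudin, Subalgebras of spaces of continuous functions,
\emph{Proc. Amer. Math. Soc.} 7 (1956) 825--830.

\bibitem{RUD2} W. Rudin, Continuous functions on compact spaces without
perfect subsets, \emph{Proc. Amer. Math. Soc.} 8 (1957) 39--42.

\bibitem{RUD3} W. Rudin, \emph{Real and Complex Analysis}, third edition,
McGraw-Hill, 1987.

\bibitem{SH} A. A. Sherstov, Making polynomials robust to noise,
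\emph{Theory of Computing} 9 (2013) 593--615.

\end{thebibliography}

\end{document}
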